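\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\def\K{K\"ahler }

\title{Small angle edge metrics of constant scalar curvature\\
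on log Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the log K-energy of a compact \K manifold with a smooth
connected anticanonical divisor is coercive in every \K class once the cone
angle is small. In particular, every \K class on a Fano manifold contains
constant scalar curvature edge metrics along any smooth anticanonical divisor.
For a disconnected divisor the ratio of the angles turns out to be rigid.
For a connected divisor and an ample class we also determine the small angle
limit. Outside a set of negligible volume it is a fibration by cylinders over
singular Ricci flat varieties, namely the transforms of the divisor in the
minimal model program with scaling.
\end{abstract}

\section{Introduction}

Donaldson \cite{Don12} and Cheltsov--Rubinstein \cite{CR} predicted that
Calabi--Yau geometry should appear on the complement of a divisor when the cone
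angle of a canonical metric tends to zero. Rubinstein--Zhang \cite{RZ} studied
this for K\"ahler--Einstein edge metrics on Hirzebruch surfaces. Using the
Calabi ansatz they constructed the metrics, found the relation between the two
cone angles, and obtained a fibration by cylinders in the limit.
In this article we treat the same three problems (existence, angle constraint,
and limit) for smooth anticanonical divisors in any dimension,
without symmetry and without prescribing the \K class.

Let $X$ be a compact connected \K manifold of dimension $n\ge2$, and let
$D=D_1+\ldots+D_r\in|-K_X|$ be a nonzero smooth divisor, so the $D_i$ are
disjoint. A {\it \K edge metric} with angles $2\pi\be_i$ is a \K metric on
$X\setminus D$ that is quasi-isometric near $D_i$ to the product of $\CC^{n-1}$
with a flat cone of angle $2\pi\be_i$ \cite{Tian,JMR}. The Einstein condition
singles out one ray of \K classes. In any other class $\al$ the natural
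substitute is a {\it constant scalar curvature K\"ahler} (cscK) {\it edge
metric}, in the sense of Zheng \cite{Zh1,Zh2}. Such a metric minimizes the log
K-energy $M_\be$, recalled in \S\ref{sec:energy}. We call a finite energy
minimizer of $M_\be$ a {\it weak} cscK edge metric.

\begin{question}\label{mainQ}
Which \K classes contain cscK edge metrics with small angles along $D$?
What is their limit as the angles tend to zero?
\end{question}

The answer is known when $X$ is Fano and $\al=c_1(X)$. Existence is due to
Berman \cite{Berman}, together with \cite{JMR}; see also \cite{SW}.
The limit was described in great detail by Biquard--Guenancia \cite{BG}, using
gluing. Both arguments use that $\al$ is proportional to $D$. For other
classes there are constructions on ruled manifolds \cite{Hashimoto} and
sufficient conditions in terms of $\al$-invariants \cite{AHZ}.
At angle zero a polarized pair $(X,D)$ is always K-semistable \cite{OS}.
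It is not stable, since the deformation to the normal cone of $D$ has
vanishing invariant. So existence does not follow from the perturbation
results at angle zero in \cite{Aoi,Xiao}.

Our first result says that there is no condition on the class.

\begin{theorem}\label{thmA}
Let $\al$ be any \K class on $X$. Then $r\le 2$, and there exists $\be_0>0$
such that:

\smallskip\noindent$\bullet\;$
If $D$ is connected and $\be\in(0,\be_0)$, then $M_\be$ is coercive and $\al$
contains a weak cscK edge metric of angle $2\pi\be$. If moreover $c_1(X)$ has
a smooth semipositive representative, then $\al$ contains a cscK edge metric
of angle $2\pi\be$, unique up to automorphisms.

\smallskip\noindent$\bullet\;$
If $D=D_1+D_2$ and $\be_1,\be_2\in(0,\be_0)$, then $\al$ contains a weak cscK
edge metric with angles $2\pi\be_1,2\pi\be_2$ if and only if
$\be_2=\kappa\be_1$, where $\kappa=\kappa(X,D,\al)>0$ is given by
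\eqref{kappaeq}.
\end{theorem}

Next we describe the limit. Suppose $X$ is projective, $\al$ is an ample
$\RR$-divisor class, and $D$ is connected. Let $\tau$ be the supremum of those
$x$ for which $\al+xK_X=\al-xD$ is big, and for $x\in[0,\tau]$ set
\begin{equation}\label{PQeq}
P(x):=\frac{\vol(\al+xK_X)}{\al^n},\qquad p:=-P',\qquad
Q(x):=\int_0^xP,\qquad a:=p(0).
\end{equation}
The minimal model program with scaling cuts $(0,\tau)$ into finitely many open
intervals, called {\it chambers}. On the $k$-th chamber $\al+xK_X$ has a fixed
ample model $X^{(k)}$. The transform $D^{(k)}\subset X^{(k)}$ of $D$ is a
Calabi--Yau variety with canonical singularities. Let $T_x$ be its singular
Ricci flat metric in the class induced by $\al+xK_X$. We view $T_x$ as a smooth
metric on a Zariski open set $D^\circ\subset D$; see \S\ref{sec:cross}.

Let $t=-\log|s|^2\ge0$, where $s$ is a defining section of $D$, and let $\pr$ be
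the projection of a tubular neighborhood onto $D$. Put
\begin{equation}\label{sigmastar}
\sigma_*(x):=\int_x^\tau\frac{p}{aQ}.
\end{equation}
This is a decreasing bijection $(0,\tau]\to[0,\infty)$, so the equation
$\sigma_*(x)=\be t$ defines a function $x$ on $X\setminus D$. Near $D$, at
points over $D^\circ$ where $x$ lies in a chamber, define
\begin{equation}\label{ansatzeq}
\hat\om_\be:=(\pr^*T_x)^{1,1}+\be\,\frac{aQ(x)}{p(x)}\,dt\wedge d^ct .
\end{equation}
Finally, let $\nu$ be the Calabi--Yau volume form of $X\setminus D$,
normalized as in \eqref{nunorm}.

\begin{theorem}\label{thmB}
Let $X$ be projective, $\al$ ample, and $D$ connected. Let $\om_\be\in\al$ be
cscK edge metrics of angle $2\pi\be$ or, more generally, \K edge metrics whose
log K-energy is within $o(1)$ of the infimum. Then as $\be$ tends to zero:

\smallskip\noindent$\bullet\;$
The measure $\om_\be^n/\al^n-a\be\,Q(x)\,\nu$ tends to zero in total variation.

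\smallskip\noindent$\bullet\;$
For every $\eps>0$,
$$
(1-\eps)\,\hat\om_\be\le\om_\be\le(1+\eps)\,\hat\om_\be
$$
outside a set whose $\om_\be$-volume tends to zero.

\smallskip\noindent$\bullet\;$
Every weak limit of the currents $\om_\be$ has the form $\tau[D]+T$, where $T$
is a closed positive current in the class $\al+\tau K_X$.
\end{theorem}

The metric \eqref{ansatzeq} is a neck of length of order $\be^{-1/2}$ with
circle fibers of length of order $\be^{1/2}$. If its second term is divided by
$\be$, in the spirit of the fiberwise rescaling of \cite{RZ}, then near each
level one sees a flat cylinder over $(D^{(k)},T_x)$. Moving along the neck
away from $D$, these cross-sections pass through the successive models of the
minimal model program. The class $\al+\tau K_X$ in the last statement is the
one that defines the Fano fibration at the end of that program.
When $\al=c_1(X)$ we have $P=(1-x)^n$, the $T_x$ are all homothetic, and
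\eqref{ansatzeq} is the Calabi ansatz used in \cite{BG}.

\begin{corollary}\label{Fanocor}
Let $D$ be a smooth anticanonical divisor in a Fano manifold of dimension at
least two. Every \K class contains a unique cscK edge metric of angle $2\pi\be$
along $D$ for all sufficiently small $\be$, and these metrics behave as in
Theorem \ref{thmB}.
\end{corollary}

\begin{proof}
The divisor is ample, hence connected. Every \K class is an ample
$\RR$-divisor class because $h^{2,0}(X)=0$. There are no holomorphic vector
fields tangent to $D$ \cite{Berman,SW}. Now apply the two theorems.
\end{proof}

\begin{remark}
The semipositivity in Theorem \ref{thmA} is used only to quote \cite{Zh2},
where it is a standing assumption. We do not prove regularity of the weak
metrics without it. The convergence in Theorem \ref{thmB} is in measure.
We do not claim smooth or Gromov--Hausdorff convergence, which \cite{BG}
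provides in the class $c_1(X)$.
\end{remark}

The main idea is that every \K potential is close, on each slab
$\{\ell\le t\le\ell+1\}$, to one convex function of $t$. The error is
controlled by the entropy with a constant independent of $\be$, whereas the
rest of the K-energy carries a factor $\be$. What remains is a problem in one
real variable, of the same form as Donaldson's toric functional \cite{Don02},
and it is always solvable.

Several of our tools come from elsewhere. Uniform Skoda estimates and optimal
transport on a collapsing neck were used by Y.~Li for Calabi--Yau degenerations
\cite{Li1,Li2}. Our model potentials are Legendre transforms as in
Ross--Witt Nystr\"om \cite{RWN}; see also \cite{WN} for the relation between
restricted volumes and normal bundles. Comparing two metrics through trace and
determinant is a familiar device in collapsing problems \cite{TWY}.

\subsection{Organization}

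In Section \ref{sec:energy} we fix notation and give two formulas for the log
K-energy. In Section \ref{sec:coercive} we prove the main inequality
(Proposition \ref{mainprop}) and Theorem \ref{thmA}.
In Section \ref{sec:ansatz} we realize the ansatz, up to a small error, by
global potentials. Theorem \ref{thmB} is proved in Section \ref{sec:limit}.

\section{Two descriptions of the log K-energy}\label{sec:energy}

\subsection{The Calabi--Yau volume form}

We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Fix a \K form
$\om_0\in\al$ and set $V=\al^n$. Choose defining sections $s_i$ of $D_i$ and
Hermitian metrics with $|s_i|\le1$ and curvature $\theta_i$. Set
$$
t_i=-\log|s_i|^2,\qquad t=\sum t_i,\qquad \theta=\sum\theta_i,\qquad
a_i=\frac{n\,\al^{n-1}\cdot D_i}{V}.
$$
Thus $\ddc t_i=\theta_i-[D_i]$. If $D$ is connected, $a_1$ is the number $a$ of
\eqref{PQeq}.

Let $\Omega$ be a meromorphic $n$-form with divisor $-D$, and let $\nu$ be a
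positive multiple of $(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega$. It has
infinite mass. When $D$ is connected, let $\nu_D$ be the probability measure on
$D$ defined by the residue of $\Omega$, and scale $\nu$ so that near $D$
\begin{equation}\label{nunorm}
\nu=(1+O(|s|))\,\pr^*\nu_D\wedge dt\wedge d^ct .
\end{equation}
Then $(\pr,t)_*\nu=(1+o(1))\,\nu_D\otimes dt$ as $t\to\infty$.

\subsection{Energy functionals}

For a bounded $\om_0$-plurisubharmonic (psh) function $\vp$ put
$\om_\vp=\om_0+\ddc\vp$, $\mu_\vp=\om_\vp^n/V$, and
$$
E(\vp)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\vp\,\om_\vp^j\wedge\om_0^{n-j},
\qquad \cJ(\vp)=E(\vp)-\int_X\vp\,d\mu_\vp .
$$
So $\cJ\ge0$ is Aubin's functional $I-J$. We refer to \cite{GZ} for standard
facts of pluripotential theory, among them
\begin{equation}\label{concave}
\int(\vp-\psi)\,d\mu_\vp\le E(\vp)-E(\psi)\le\int(\vp-\psi)\,d\mu_\psi .
\end{equation}
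Let $E_i(\vp)$ be the analogue of $E$ for $\vp|_{D_i}$ on
$(D_i,\om_0|_{D_i})$. It is an average of $\vp$ over $D_i$, so it lies between
$\inf_{D_i}\vp$ and $\sup_{D_i}\vp$. Also set
$$
\cJ_i(\vp)=a_iE(\vp)-\frac1V\sum_{j=0}^{n-1}
\int_X\vp\,\theta_i\wedge\om_\vp^j\wedge\om_0^{n-1-j}.
$$
If $\sup\vp=0$, then $|\cJ_i|\le C|E|$ and $|E|\le n\cJ+C$.
Hence for all $\vp$,
\begin{equation}\label{Jibound}
|\cJ_i|\le C(1+\cJ).
\end{equation}
Integration by parts and the Poincar\'e--Lelong formula give
\begin{equation}\label{PL}
\int t_i\,d\mu_\vp=\int t_i\,d\mu_0+a_i(E-E_i)(\vp)-\cJ_i(\vp).
\end{equation}
This holds for smooth $\vp$. It extends to continuous $\vp$ by uniform
approximation and the Chern--Levine--Nirenberg inequality.

Write $\Ent(\mu|\nu)=\int\log(d\mu/d\nu)\,d\mu$, and let
$\nu_\be=e^{-\sum\be_it_i}\nu$. The Ricci current of $\nu_\be$ is
$\sum(1-\be_i)[D_i]+\sum\be_i\theta_i$. So, up to an additive constant, the log
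K-energy is
\begin{equation}\label{M1}
\Ent(\mu_\vp|\nu_\be)+\sum\be_i\cJ_i(\vp).
\end{equation}
By \eqref{PL} we may fix the constant so that, for continuous $\vp$,
\begin{equation}\label{M2}
M_\be(\vp)=\Ent(\mu_\vp|\nu)+\sum\be_ia_i\,(E-E_i)(\vp).
\end{equation}
Potentials of edge metrics are continuous. We say $M_\be$ is {\it coercive} if
$M_\be\ge c\cJ-C$ for some $c>0$.

We use the following results.

\smallskip\noindent{\bf(F1)}
Formula \eqref{M1} defines the greatest $d_1$-lower semicontinuous extension of
the log K-energy from smooth potentials to finite energy potentials
\cite[Theorem 1.2]{BDL}. A set of normalized potentials on which $\cJ$ and
$\Ent(\mu_\vp|\nu_\be)$ are bounded is $d_1$-precompact
\cite[Theorem 2.17]{BBEGZ}.

\smallskip\noindent{\bf(F2)}
Let $D$ be connected. A cscK edge metric minimizes $M_\be$ among \K edge
metrics in its class, and is unique up to automorphisms \cite{Zh1}.
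If $c_1(D)$ is semipositive and $M_\be$ is coercive, then a cscK edge metric
exists. This is Zheng's extension \cite{Zh2} of the theorem of Chen--Cheng
\cite{CC}.

\section{Edge metrics with small angles}\label{sec:coercive}

\subsection{The radial profile of a potential}

Fix a smooth partition of unity $\chi_1+\ldots+\chi_r=1$ with $\chi_i=1$ on a
neighborhood $U_i$ of $D_i$.

\begin{lemma}\label{profile}
There are constants $\gamma,L,C>0$ with the following property. For every
$\om_0$-psh function $\vp$ there are convex, nonincreasing, $L$-Lipschitz
functions $h_i:[0,\infty)\to\RR$ such that
$$
|h_i(0)-\sup_X\vp|\le C,\qquad \sup_{D_i}\vp\le h_i(\infty),\qquad
G:=\sum\chi_i\,h_i(t)-\vp\ge0\ \text{ on }X\setminus D,
$$
and
\begin{equation}\label{slab}
\int_{\{\ell\le t\le\ell+1\}}e^{\gamma G}\,d\nu\le C
\qquad\text{for all }\ell\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Choose finitely many charts $(z,\zeta)\in\CC^{n-1}\times\CC$ in $U_i$,
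indexed by $j$, with $D_i=\{\zeta=0\}$. We require that each is defined near the
closed polydisc of radius $3$ and that the unit polydiscs cover $D_i$. Let $g_j$
be a bounded potential of $\om_0$ in the $j$-th chart. For $\ell\ge-1$ set
$$
\Delta_j(\ell)=\{|z|<1,\ |\zeta|^2<e^{-\ell}\},\qquad
m_j(\ell)=\sup_{\Delta_j(\ell)}(\vp+g_j).
$$
The function $m_j$ is nonincreasing, and convex by the three circles theorem.
Normalized $\om_0$-psh functions form a compact set in $L^1$, so $m_j(-1)$ and
$m_j(0)$ are within a uniform constant of $\sup_X\vp$. By convexity $m_j$ is
therefore uniformly Lipschitz on $[0,\infty)$.

Define $h_i=\max_jm_j+C_0$. In the charts $t=-\log|\zeta|^2+O(1)$, and outside
the unit polydiscs of all the components $t$ is bounded. So the first three
properties hold when the uniform constant $C_0$ is large.

For \eqref{slab} fix $\ell$ and consider
$$
v_j(z,\zeta)=(\vp+g_j)(z,e^{-\ell/2}\zeta)-h_i(\ell).
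$$
This is psh on the polydisc of radius $3$. It is uniformly bounded above there,
because $G\ge0$ and $h_i$ is nonincreasing and Lipschitz. For at least one $j$,
its supremum on the unit polydisc equals $-C_0$.

We claim these suprema are uniformly bounded below for all $j$. Suppose this
is known for some $j$. Then $v_j$ lies in a fixed compact subset of
$L^1_{\rm loc}$, so its supremum on any fixed open set is uniformly bounded
below. If the $j$-th and $j'$-th unit polydiscs meet at a point of $D_i$, then
$\Delta_j(\ell)\cap\Delta_{j'}(\ell)$ contains, in the rescaled $j$-th
coordinates, an open set independent of $\ell$. So the bound passes to $j'$.
The claim follows since $D_i$ is connected.

By the uniform Skoda theorem, the integral of $e^{-\gamma v_j}$ over the unit
polydisc is at most $C$, for some uniform $\gamma>0$. On
$\Delta_j(\ell)\setminus\Delta_j(\ell+1)$ we have $G=-v_j+O(1)$, and $\nu$ is
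uniformly comparable to Lebesgue measure in the rescaled coordinates.
A slab with $\ell$ large is covered by a bounded number of such sets.
For bounded $\ell$, use the uniform Skoda theorem on $X$.
\end{proof}

Summing \eqref{slab} gives, for $0<\lambda\le1$,
\begin{equation}\label{expint}
\int_Xe^{\gamma G-\lambda t}\,d\nu\le C/\lambda .
\end{equation}
By Jensen's inequality, every probability measure $\mu$ with
$\int t\,d\mu<\infty$ then satisfies
\begin{equation}\label{entbound}
\Ent(\mu|\nu)\ge\gamma\int G\,d\mu-\lambda\int t\,d\mu+\log\lambda-C .
\end{equation}

\subsection{The main inequality}

Fix $b_i\in(0,1]$ and consider the angles $\be_i=\be b_i$. When $D$ is
connected we take $b_1=1$. Put $A_i=a_ib_i$ and $A=\sum A_i$. Call $\vp$
{\it balanced} if
$$
\int\chi_i\,d\mu_\vp=A_i/A\qquad\text{for all }i.
$$
When $D$ is connected every $\vp$ is balanced. With $h_i$ and $G$ from Lemma
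\ref{profile}, define the nonnegative quantities
$$
\Gamma(\vp)=\int G\,d\mu_\vp,\qquad
U(\vp)=\int\sum\chi_i\,\big(h_i(t)-h_i(\infty)\big)\,d\mu_\vp .
$$

\begin{proposition}\label{mainprop}
There are $\be_0,c,C>0$ such that for all $\be\in(0,\be_0)$ and all continuous
balanced $\om_0$-psh functions $\vp$,
$$
M_\be(\vp)\ge\log\be+c\,\Gamma(\vp)
+c\,\be\Big(\cJ(\vp)+U(\vp)+\int t\,d\mu_\vp\Big)-C .
$$
\end{proposition}

\begin{proof}
Let $N=\sum A_i(E-E_i)$, so that $M_\be=\Ent(\mu_\vp|\nu)+\be N$. Since $\vp$ is
balanced and $E_i\le h_i(\infty)$,
$$
AE=A\cJ+A\int\vp\,d\mu_\vp=A(\cJ+U-\Gamma)+\sum A_ih_i(\infty)
\ge A(\cJ+U-\Gamma)+\sum A_iE_i .
$$
In other words,
$$
N':=N+A\Gamma\ \ge\ A(\cJ+U)\ \ge\ 0 .
$$
By \eqref{PL} and \eqref{Jibound}, $\sum b_i\int t_i\,d\mu_\vp\le N+C(1+\cJ)$.
Hence, for some $C_1\ge1$,
$$
\int t\,d\mu_\vp\le C_1(1+N').
$$
Now use \eqref{entbound} with $\lambda=\be/(2C_1)$. We get
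$$
M_\be(\vp)\ge\log\be+(\gamma-\be A)\,\Gamma+\tfrac12\be N'-C .
$$
The result follows with $\be_0=\min\{1,\gamma/(2A)\}$.
\end{proof}

\subsection{The angle constraint}

The following lemma is well known. We include a proof as we need the action
explicitly.

\begin{lemma}\label{action}
If $r\ge2$, then $r=2$ and there is a nontrivial $\CC^\star$-action on $X$ that
fixes $D$ pointwise and preserves $\nu$.
\end{lemma}

\begin{proof}
Since $\mathcal O(-D)=K_X$, there is an exact sequence
$$
H^{n-1}(X,\mathcal O)\to H^{n-1}(D,\mathcal O)\to H^n(X,K_X)=\CC .
$$
The middle term is $\CC^r$ because $K_D$ is trivial. So the first map is
nonzero. By Hodge symmetry some holomorphic $(n-1)$-form on $X$ has nonzero
pull-back to some $D_i$. Write it as $\iota_v\Omega$. Then $v$ is a holomorphic
vector field that vanishes on $D$ and acts with nonzero eigenvalue on the normal
bundle of $D_i$.

The identity component of the group of automorphisms fixing $D$ pointwise is
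linear algebraic \cite{Fujiki}. We have shown that it has a nontrivial
character, so it contains $\CC^\star$. This $\CC^\star$ preserves $\Omega$,
since it preserves its residue. The Hamiltonian of the circle action is a
Morse--Bott function with even indices, so it has exactly one local minimum
component and one local maximum component \cite{Atiyah}.
A fixed divisor must be one of these two.
\end{proof}

In this case take $\om_0$ circle invariant, and let $g_R$, $R\in\RR$, be the
real flow of the action. Let $f$ be the Hamiltonian, normalized so that
$\int f\om_0^n=0$ and
$$
g_R^*\om_0=\om_0+\ddc\psi_R,\qquad \psi_R=\int_0^Rf\circ g_{R'}\,dR'.
$$
The constants $f(D_1)$ and $f(D_2)$ are the extreme values of $f$, so they have
opposite signs. Set
\begin{equation}\label{kappaeq}
\kappa:=-\frac{(\al^{n-1}\cdot D_1)\,f(D_1)}{(\al^{n-1}\cdot D_2)\,f(D_2)}>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
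Suppose $D$ is connected. Proposition \ref{mainprop} gives coercivity. Along a
minimizing sequence of smooth potentials $\cJ$ is thus bounded. By \eqref{M1}
and \eqref{Jibound}, so is $\Ent(\mu_\vp|\nu_\be)$. The first statement now
follows from (F1) and (F2).

Suppose $r=2$. For a smooth \K potential $\vp$ let $\vp_R=\psi_R+\vp\circ g_R$.
Then $\mu_{\vp_R}=g_R^*\mu_\vp$, so the entropy relative to $\nu$ does not
depend on $R$. Next, $\frac d{dR}E(\psi_R)=\int f\,d\mu_0=0$, so
$E(\vp_R)=E(\vp)$ by the cocycle property. Finally $\vp_R=\vp+Rf(D_i)$ on $D_i$.
By \eqref{M2},
$$
M_\be(\vp_R)=M_\be(\vp)-R\sum\be_ia_if(D_i).
$$
If $\be_2\ne\kappa\be_1$, then $M_\be$ is unbounded below and has no minimizer.

If $\be_2=\kappa\be_1$, then $M_\be$ is invariant under the flow. Choose $b_i$
with $b_2=\kappa b_1$ and $\max b_i=1$. Almost every orbit joins $D_1$ to $D_2$.
So the continuous function $R\mapsto\int\chi_1\,d\mu_{\vp_R}$ has limits $0$ and
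$1$ at the two ends of $\RR$, and some $\vp_R$ is balanced. We may therefore
take a minimizing sequence of balanced potentials, and conclude by Proposition
\ref{mainprop} and (F1) as before.
\end{proof}

\begin{remark}
The smoothness of $D$ cannot be weakened to normal crossings. Let $D$ be the
toric boundary of the first Hirzebruch surface, with equal angles $2\pi\be$.
The log Futaki invariant is affine in $\be$ and vanishes at $\be=0$, so it is
$\be$ times the usual one. The latter is nonzero in every \K class.
\end{remark}

\section{The Calabi ansatz along the minimal model program}\label{sec:ansatz}

From now on $X$ is projective, $\al$ is ample and $D$ is connected.

\subsection{The cross-sections}\label{sec:cross}

By \cite[Corollary 1.1.5]{BCHM}, after removing finitely many points from
$(0,\tau)$ the following holds on each remaining chamber. There is a birational
contraction $X\dashrightarrow X^{(k)}$ to a normal projective variety on which
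the push-forward $\al_x$ of $\al+xK_X$ is ample. On a common resolution
$\pi:Y\to X$, $\pi':Y\to X^{(k)}$ we have
\begin{equation}\label{zariski}
\pi^*(\al+xK_X)=\pi'^*\al_x+F_x,
\end{equation}
with $F_x$ effective and $\pi'$-exceptional.

In particular $P=\al_x^n/V$ is a polynomial on each chamber. The function
$P^{1/n}$ is concave and strictly decreasing near $0$, so $P$ is strictly
decreasing. Hence $D$ is not contracted. Its transform $D^{(k)}$ satisfies
$$
p(x)=\frac nV\,\al_x^{n-1}\cdot D^{(k)}>0 .
$$
Also $P(\tau)=0$, so $p\,dx$ is a probability measure on $[0,\tau]$, with
bounded density.

The form $\Omega$ has divisor $-D^{(k)}$ on $X^{(k)}$. So $(X^{(k)},D^{(k)})$ is
crepant birational to $(X,D)$, and it is plt. Therefore $D^{(k)}$ is normal
\cite[Proposition 5.51]{KM}. As $K_{X^{(k)}}+D^{(k)}\sim0$, adjunction shows
that $D^{(k)}$ has trivial canonical divisor and canonical singularities.

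By \cite{EGZ} there is a unique positive current $T_x\in\al_x|_{D^{(k)}}$ with
bounded local potentials such that
\begin{equation}\label{Txeq}
T_x^{n-1}=\frac{V}{n}\,p(x)\,\nu_D .
\end{equation}
It is a Ricci flat \K metric on the smooth locus. The a priori estimates there
are locally uniform in the class (cf.\ \cite{Tosatti}). By uniqueness, $T_x$
therefore varies continuously in $C^\infty_{\rm loc}$ within a chamber. We fix
a Zariski open set $D^\circ\subset D$ that embeds in the smooth locus of every
$D^{(k)}$.

\subsection{Extending the cross-sections}

We shall use the next observation twice.

\begin{lemma}\label{amgm}
Given $d$ and $\eps>0$ there is $\delta>0$ such that the following holds. Let
$H$ be a measurable function on a space with measure $\lambda$, with values in
semipositive Hermitian $d\times d$ matrices. If
$\int\tr H\,d\lambda\le d(1+\delta)$ and
$\lambda\{\det H\ge1-\delta\}\ge1-\delta$, then
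$\lambda\{|H-{\rm Id}|\le\eps\}\ge1-\eps$.
\end{lemma}

\begin{proof}
On $\{\det H\ge1-\delta\}$ the function $\frac1d\tr H-(1-\delta)$ is
nonnegative, by the arithmetic-geometric mean inequality. Its integral over
this set is at most $3\delta$. So on a set of measure at least
$1-\delta-3\sqrt\delta$ we have both $\det H\ge1-\delta$ and
$\frac1d\tr H\le1+\sqrt\delta$. Such matrices tend to the identity as
$\delta\to0$.
\end{proof}

\begin{lemma}\label{extend}
Let $x_0$ lie in a chamber and let $\delta>0$. There are an open interval
$I\ni x_0$, a compact set $S\subset D^\circ$ with $\nu_D(S)\ge1-\delta$, and a
quasi-psh function $\xi\le0$ on $X$, smooth near $S$, such that for all
$x\in I$
$$
\Xi_x:=\om_0-x\theta+\ddc\xi\ge0,\qquad
(1-\delta)T_x\le\Xi_x|_D\le(1+\delta)T_x\ \text{ on }S .
$$
\end{lemma}

\begin{proof}
Choose $Y$ in \eqref{zariski} so that the strict transform $\tilde D$ of $D$ is
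smooth. The map $\pi'$ is an isomorphism at the generic point of $\tilde D$. So
there is an effective divisor $Z$, not containing $\tilde D$, such that
$\al^\eps=\pi'^*\al_{x_0}-\eps Z$ is ample for small $\eps>0$.

By Yau's theorem \cite{Yau} there are \K forms
$\eta_\eps\in\al^\eps|_{\tilde D}$ with $\eta_\eps^{n-1}\to T_{x_0}^{n-1}$ in
$L^1$ as $\eps\to0$. Moreover,
$$
\int_{D^\circ}\eta_\eps\wedge T_{x_0}^{n-2}
\le\al^\eps\cdot(\pi'^*\al_{x_0})^{n-2}\cdot\tilde D
\longrightarrow\int_{D^\circ}T_{x_0}^{n-1}.
$$
By Lemma \ref{amgm}, for small $\eps$ the ratio of $\eta_\eps$ to $T_{x_0}$ is
within $\delta/2$ of the identity on a set of $\nu_D$-measure at least
$1-\delta/2$.

Extend $\eta_\eps$ to a \K form $\tilde\eta\in\al^\eps$ on $Y$
\cite[Proposition 2.1]{CGZ}. The current
$\pi_*(\tilde\eta+[F_{x_0}]+\eps[Z])$ lies in $\al-x_0D$ and dominates a
positive multiple of $\om_0$. It is smooth outside a subvariety that does not
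contain $D$, and there its restriction to $D$ is $\eta_\eps$. Write it as
$\Xi_{x_0}$. Choose a compact $S$ inside the set found above and off this
subvariety. Both required inequalities persist for $x$ near $x_0$.
\end{proof}

\subsection{Model potentials}

Call $\sigma:(0,\tau]\to[0,\infty)$ {\it admissible} if it is continuous and
integrable, and on each chamber it is smooth with $\sigma'<0$. Admissible
functions are $L^1$-dense among the nonnegative, nonincreasing, integrable
ones. For any function $\sigma$ of the latter kind set
$$
W(x)=\int_0^x\sigma,\qquad
u_\sigma(y)=\max_{0\le x\le\tau}\big(W(x)-xy\big),\qquad y\ge0 .
$$
Then $u_\sigma$ is nonincreasing, $0\le u_\sigma\le\|\sigma\|_{L^1}$, and
\begin{equation}\label{legendre}
u_\sigma(\sigma(x))=W(x)-x\sigma(x),\qquad
\int_0^\tau Wp=\int_0^\tau\sigma P .
\end{equation}
For admissible $\sigma$, define a function $x$ near $D$ by $\sigma(x)=\be t$,
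wherever this can be solved, and put
$$
\hat\om_{\sigma,\be}=(\pr^*T_x)^{1,1}+\frac{\be}{|\sigma'(x)|}\,dt\wedge d^ct .
$$
Near $x=0$ we have $p/(aQ)=1/x+O(1)$. So the function $\sigma_*$ of
\eqref{sigmastar} equals $-\log x+{\rm const}+o(1)$ and is admissible. The
form $\hat\om_{\sigma_*,\be}$ is \eqref{ansatzeq}.

In the next statement the constants in $O(\delta)$ depend only on $n$.

\begin{proposition}\label{model}
Let $\sigma$ be admissible and $\delta>0$ small. For small $\be$ there are
bounded $\om_0$-psh functions $\psi_\be$ and compact sets
$B_\be\subset X\setminus D$, on which $\be t$ stays in a fixed compact subset of
$(0,\infty)$, such that:

\smallskip\noindent{\rm(i)}
$0\le\be\psi_\be\le u_\sigma(\be t)$ on $X\setminus D$, and
$\be\psi_\be=u_\sigma(\be t)+o(1)$ on $B_\be$.

\smallskip\noindent{\rm(ii)}
$\psi_\be$ is smooth near $B_\be$, and on $B_\be$
$$
\om_{\psi_\be}=(1+O(\delta))\,\hat\om_{\sigma,\be},\qquad
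\mu_{\psi_\be}=(1+O(\delta))\,\frac{\be\,p(x)}{|\sigma'(x)|}\,\nu .
$$

\noindent{\rm(iii)}
The push-forward of $\mu_{\psi_\be}|_{B_\be}$ by $x$ is within $O(\delta)$ of
$p\,dx$ in total variation. In particular
$\mu_{\psi_\be}(B_\be)\ge1-O(\delta)$.

\smallskip\noindent{\rm(iv)}
$\be E(\psi_\be)=\int_0^\tau Wp+O(\delta)\|\sigma\|_{L^1}+o(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{extend} and compactness, we can choose finitely many disjoint
compact intervals $I_j$ inside the chambers, together with data $\xi_j,S_j$ for
which that lemma holds on $I_j$. We can arrange that there are compact
intervals $I_j'\subset{\rm int}\,I_j$ of total $p\,dx$-measure at least
$1-\delta$. Define
$$
\psi_\be=\max\Big\{0,\ \max_j\max_{x\in I_j}
\big(\xi_j-xt+W(x)/\be\big)\Big\},\qquad
B_\be=\bigcup_j\{\pr\in S_j,\ \be t\in\sigma(I_j')\}.
$$
For $x\in I_j$ we have $\om_0+\ddc(\xi_j-xt)=\Xi_x+x[D]\ge0$. So $\psi_\be$ is
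$\om_0$-psh. The inequalities in (i) hold because $\xi_j\le0$.

Let $y\in\sigma(I_j')$. The strictly concave function $W(x)-xy$ is maximal at a
point of $I_j'$, and its values outside $I_j$ are smaller by a fixed amount.
The function $\xi_j$ is bounded near $S_j$. Hence for small $\be$, near the
$j$-th piece of $B_\be$,
\begin{equation}\label{psiformula}
\psi_\be=\xi_j+\be^{-1}u_\sigma(\be t).
\end{equation}
This proves (i). Since $u_\sigma'=-x$ and $u_\sigma''=1/|\sigma'(x)|$, it also
gives
$$
\om_{\psi_\be}=\Xi_x+\frac\be{|\sigma'(x)|}\,dt\wedge d^ct .
$$
In coordinates $(z,\zeta)$ with $D=\{\zeta=0\}$, use the coframe
$(dz,\sqrt\be\,d\zeta/\zeta)$. On $B_\be$ we have $|\zeta|\le e^{-c/\be}$. So in
this coframe $\Xi_x=(\pr^*(\Xi_x|_D))^{1,1}+o(1)$, and $\hat\om_{\sigma,\be}$ is
uniformly equivalent to the identity matrix. Now (ii) follows from Lemma
\ref{extend}, \eqref{Txeq} and \eqref{nunorm}. Statement (iii) follows from (ii)
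and \eqref{nunorm}, since $\be\,dt=\sigma'(x)\,dx$.

For (iv) write $\psi^R=\psi_{1/R}$. Everywhere
$0\le\psi^{R+1}-\psi^R\le\|\sigma\|_{L^1}$. For large $R$, the argument for
\eqref{psiformula} applies to both $\psi^R$ and $\psi^{R+1}$ on
$B_{1/R}\cup B_{1/(R+1)}$. As $\partial_R\big(Ru_\sigma(t/R)\big)=W(x)$, we get
$\psi^{R+1}-\psi^R=W(x)+o(1)$ there. By \eqref{concave} and (iii),
$$
E(\psi^{R+1})-E(\psi^R)=\int_0^\tau Wp+O(\delta)\|\sigma\|_{L^1}+o(1).
$$
Summing these increments and dividing by $R$ gives (iv).
\end{proof}

\section{Small angle limits}\label{sec:limit}

In this section we prove Theorem \ref{thmB}. It suffices to show that every
sequence $\be\to0$ has a subsequence along which the conclusions hold, so we
pass to subsequences freely.

\subsection{The limit of the energy}

Let $\vp_\be$ be continuous $\om_0$-psh functions with $\sup\vp_\be=0$, and let
$h_\be,G_\be$ be given by Lemma \ref{profile}. Set
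$$
u_\be(y)=\be\,h_\be(y/\be),\qquad m_\be=(\be t)_*\mu_{\vp_\be}.
$$
Thus
\begin{equation}\label{phiu}
\be\vp_\be=u_\be(\be t)-\be G_\be .
\end{equation}
Call the family {\it tame} if the $u_\be$ are uniformly bounded and both
$\int y\,dm_\be$ and $\Gamma(\vp_\be)$ are bounded. In that case, along a
subsequence, $m_\be$ converges weakly to a probability measure $m$ on
$[0,\infty)$. Also $u_\be$ converges locally uniformly to a bounded, convex,
nonincreasing, Lipschitz function $u$ with $u(0)=0$.

For a probability measure $m$ on $[0,\infty)$, let $\sigma_m$ be the
nonincreasing function on $(0,\tau)$ that pushes $p\,dx$ forward to $m$.

\begin{lemma}\label{energylimit}
For a tame family with limits $u$ and $m$,
$$
\lim\be E(\vp_\be)=u(\infty)+\int_0^\tau\sigma_mP .
$$
Moreover, for almost every $x$ the function $y\mapsto u(y)+xy$ is minimal at
$y=\sigma_m(x)$.
\end{lemma}

\begin{proof}
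Let $u^*(x)=\inf_{y\ge0}(u(y)+xy)$. This is continuous, concave and
nondecreasing on $[0,\tau]$, and $u^*(0)=u(\infty)$. Its derivative
$\bar\sigma$ is thus nonnegative, nonincreasing and integrable. For almost
every $x$ the infimum is attained exactly at $y=\bar\sigma(x)$.

Let $\sigma$ be admissible, and take $\psi_\be$ from Proposition \ref{model}.
Off $B_\be$ we have $\vp_\be-\psi_\be\le0$. On $B_\be$, by \eqref{phiu} and
\eqref{legendre},
$$
\be(\vp_\be-\psi_\be)\le u(\sigma(x))-W(x)+x\sigma(x)+o(1).
$$
Apply the right-hand inequality of \eqref{concave}, use (iii) and (iv), and let
$\delta\to0$. This gives
\begin{equation}\label{Eupper}
\limsup\be E(\vp_\be)\le\int_0^\tau\big(u(\sigma)+x\sigma\big)\,p\,dx .
\end{equation}
The left-hand inequality of \eqref{concave}, with (i), (iv) and
$\be\Gamma(\vp_\be)\to0$, gives
\begin{equation}\label{Elower}
\liminf\be E(\vp_\be)\ge\int_0^\tau Wp+\int(u-u_\sigma)\,dm .
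\end{equation}
The right-hand sides are continuous in $\sigma\in L^1$. So both inequalities
hold for every nonnegative, nonincreasing, integrable $\sigma$.

First take $\sigma=\bar\sigma$. Then $W=u^*-u(\infty)$ and
$u_\sigma\le u-u(\infty)$. The two inequalities give
$$
\lim\be E(\vp_\be)=\int_0^\tau u^*p=u(\infty)+\int_0^\tau\bar\sigma P .
$$
Next take $\sigma=\min\{\sigma_m,C\}$ in \eqref{Elower}. Since
$u_\sigma(\sigma_m(x))\le u_\sigma(\sigma(x))=W(x)-x\sigma(x)$, letting
$C\to\infty$ gives
$$
\int_0^\tau u^*p\ge\int_0^\tau\big(u(\sigma_m)+x\sigma_m\big)\,p\,dx .
$$
The reverse inequality holds pointwise. Hence $\sigma_m=\bar\sigma$ almost
everywhere.
\end{proof}

\subsection{Solving the limit problem}

For a probability measure $m$ on $[0,\infty)$ with finite first moment put
$$
\cM(m)=\Ent(m|dy)+a\int_0^\tau\sigma_mP .
$$
Define $q$ by $q(\sigma_*(x))=aQ(x)$. Then $m_*:=q\,dy$ is the push-forward of
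$p\,dx$ by $\sigma_*$. The function $q$ is continuous and positive on
$[0,\infty)$, and $e^yq(y)$ has a positive limit at infinity.

\begin{lemma}\label{oned}
The unique minimizer of $\cM$ is $m_*$.
\end{lemma}

\begin{proof}
We may assume $\cM(m)<\infty$, so $m$ has a density $\rho$. Write
$\sigma=\sigma_m$. Differentiating $m([0,\sigma(x)])=P(x)$ gives
$\rho(\sigma)|\sigma'|=p$ almost everywhere. By Fubini's theorem,
$$
\int_0^\tau\sigma P=\sigma(\tau-)\,Q(\tau)+\int_{(0,\tau)}Q\,d(-\sigma)
\ge\int_0^\tau Q\,|\sigma'| .
$$
Equality holds only if $\sigma(\tau-)=0$ and $\sigma$ is locally absolutely
continuous. Therefore
$$
\cM(m)\ge\int_0^\tau\Big(p\log\frac p{|\sigma'|}+aQ|\sigma'|\Big)
\ge\int_0^\tau p\,\big(\log(aQ)+1\big).
$$
The last step is pointwise, with equality only where $|\sigma'|=p/(aQ)$. So
equality holds throughout exactly when $\sigma=\sigma_*$.
\end{proof}

\subsection{An upper bound for the K-energy}

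Let $\hat\mu_\be=c_\be\,\be\,q(\be t)\,\nu$, with $c_\be$ chosen to make it a
probability measure. By \eqref{nunorm},
\begin{equation}\label{muhat}
c_\be\to1,\qquad(\be t)_*\hat\mu_\be\to m_*,\qquad
\Ent(\hat\mu_\be|\nu)=\log\be+\Ent(m_*|dy)+o(1).
\end{equation}

We need Ko\l odziej's estimate \cite{Kol} with uniform constants, in the
following form \cite[\S2]{EGZ}, \cite[\S2]{Li1}. Let $\om$ be a \K form, $v$ a
bounded $\om$-psh function with $\sup v=0$, and $\mu$ its Monge--Amp\`ere
measure normalized to have mass one. Suppose $\int e^{-c_0w}d\mu\le C_0$ for all
$\om$-psh $w$ with $\sup w=0$. Then there is $B=B(n,c_0,C_0)$ such that, for
$\ell>0$ and $g(\ell)=\mu\{v<-\ell\}^{1/(2n)}$,
\begin{equation}\label{kol}
g(\ell)<\frac1{2B}\quad\Longrightarrow\quad\inf_Xv\ge-\ell-4B\,g(\ell).
\end{equation}

\begin{lemma}\label{upper}
The infimum of $M_\be$ over \K edge metrics in $\al$ is at most
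$\log\be+\cM(m_*)+o(1)$.
\end{lemma}

\begin{proof}
The density of $\hat\mu_\be$ relative to $\nu_\be$ is continuous and positive on
$X$. By \cite{Kol} there is a continuous $\vp_\be$ with $\sup\vp_\be=0$ and
$\mu_{\vp_\be}=\hat\mu_\be$. Approximate the density uniformly by smooth ones.
The corresponding solutions are potentials of edge metrics \cite{JMR,GP}, and
they converge uniformly to $\vp_\be$ \cite{GZ}. By \eqref{M1}, the infimum is
at most $M_\be(\vp_\be)$.

Let $w$ be $\om_0$-psh with $\sup w=0$. Lemma \ref{profile}, applied to $w$,
gives $-w\le G+Lt+C$. Also $\hat\mu_\be\le C\be e^{-\be t}\nu$. So for
$c_0=1/(2L)$ and small $\be$, \eqref{expint} gives
$$
\int e^{-c_0\be w}\,d\hat\mu_\be
\le C\be\int e^{\gamma G-\be t/2}\,d\nu\le C_0 .
$$
Hence \eqref{kol} applies to $\om=\be\om_0$ and $v=\be\vp_\be$, with $B$
independent of $\be$. Taking $w=\vp_\be$ shows that $g(\ell)$ is uniformly small
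for large $\ell$. So $\be\vp_\be$ is uniformly bounded, and then so is $u_\be$.
By \eqref{expint}, $\Gamma(\vp_\be)$ is bounded. Thus the family is tame, with
$m=m_*$.

Fix $\eps>0$ and take $\ell=\eps-u(\infty)$. By \eqref{phiu},
$$
\{\be\vp_\be<-\ell\}\subset
\{u_\be(\be t)<u(\infty)-\eps/2\}\cup\{\be G_\be>\eps/2\}.
$$
On the first set $\be t\to\infty$, since $u_\be\to u\ge u(\infty)$ locally
uniformly. So both sets have $\hat\mu_\be$-measure $o(1)$. By \eqref{kol}, and as
$\eps$ is arbitrary,
$$
\be E_1(\vp_\be)\ge\inf_X\be\vp_\be\ge u(\infty)-o(1).
$$
With Lemma \ref{energylimit} this gives
$\be(E-E_1)(\vp_\be)\le\int\sigma_*P+o(1)$. Now use \eqref{M2} and
\eqref{muhat}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\om_\be=\om_{\vp_\be}$ with $\sup\vp_\be=0$, and put
$$
\mu_\be=\mu_{\vp_\be},\qquad e_\be=\Ent(\mu_\be|\nu)-\log\be .
$$
By (F2) and Lemma \ref{upper},
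\begin{equation}\label{almostmin}
e_\be+a\be(E-E_1)(\vp_\be)\le\cM(m_*)+o(1).
\end{equation}
Proposition \ref{mainprop} then bounds $\Gamma(\vp_\be)$, $\be U(\vp_\be)$ and
$\int y\,dm_\be$. Since $u_\be$ is $L$-Lipschitz,
$$
u_\be(\infty)=\int u_\be\,dm_\be-\be U(\vp_\be)\ge-C .
$$
So the family is tame. Let $u,m$ be its limits. As $u_\be$ is nonincreasing,
$\be E_1(\vp_\be)\le u_\be(\infty)\le u(\infty)+o(1)$. By Lemma
\ref{energylimit},
\begin{equation}\label{Nlower}
\liminf\be(E-E_1)(\vp_\be)\ge\int_0^\tau\sigma_mP .
\end{equation}

\smallskip\noindent{\it The volume form.}
Let $0<\lambda<1$, and let $\rho>0$ be a continuous function on $[0,\infty)$
such that $\log\rho(y)+\lambda y$ is bounded. Set
$\mu^\rho=\be\rho(\be t)\nu$. Then
\begin{equation}\label{split}
e_\be=\Ent(\mu_\be|\mu^\rho)+\int\log\rho\,dm_\be
\ge\Ent(\mu_\be|\mu^\rho)+\int\log\rho\,dm-C\lambda-o(1).
\end{equation}
Here $C$ is the bound for $\int y\,dm_\be$, so it does not depend on $\rho$ or
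$\lambda$.

First take $\rho=\lambda e^{-\lambda y}$. Relative entropy decreases under
push-forward and is jointly lower semicontinuous. So
$\liminf\Ent(\mu_\be|\mu^\rho)\ge\Ent(m|\rho\,dy)$. Letting $\lambda\to0$ in
\eqref{split} gives $\liminf e_\be\ge\Ent(m|dy)$. Together with
\eqref{almostmin} and \eqref{Nlower} this shows $\cM(m)\le\cM(m_*)$. By Lemma
\ref{oned}, $m=m_*$. The same two inequalities now give
$$
\limsup e_\be\le\int\log q\,dm_* .
$$

Next take $\rho=q+\lambda^2e^{-\lambda y}$. Since $\rho\ge q$, \eqref{split}
gives $\limsup\Ent(\mu_\be|\mu^\rho)\le C\lambda$. The measure $\mu^\rho$ is
within $\lambda+o(1)$ of $\hat\mu_\be$ in total variation. Normalizing it and
applying Pinsker's inequality, we get
$\limsup\|\mu_\be-\hat\mu_\be\|\le C\sqrt\lambda$. As $\lambda$ is arbitrary,
\begin{equation}\label{TV}
\|\mu_\be-\hat\mu_\be\|\to0 .
\end{equation}
This is the first statement, since $q(\be t)=aQ(x)$ and $c_\be\to1$.

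\smallskip\noindent{\it The metric.}
Apply Proposition \ref{model} to $\sigma_*$. On $B_\be$ we then have
$\mu_{\psi_\be}=(1+O(\delta))\hat\mu_\be$. Let $H$ be the matrix of $\om_\be$
relative to $\om_{\psi_\be}$ on $B_\be$. By \eqref{TV} and (iii), for small
$\be$ we have $\det H\ge1-O(\delta)$ on a set of $\mu_{\psi_\be}$-measure at
least $1-O(\delta)$. Both currents lie in $\al$ and have bounded potentials, so
$$
\frac1n\int_{B_\be}\tr H\,d\mu_{\psi_\be}
\le\frac1V\int_X\om_\be\wedge\om_{\psi_\be}^{n-1}=1 .
$$
Let $\eps'>0$. By Lemma \ref{amgm}, if $\delta$ is small then
$|H-{\rm Id}|\le\eps'$ on a subset of $B_\be$ of $\mu_{\psi_\be}$-measure at
least $1-\eps'$. By \eqref{TV} this subset has $\mu_\be$-measure at least
$1-\eps'-O(\delta)-o(1)$. On it, by (ii), the ratio of $\om_\be$ to
$\hat\om_\be$ is within $\eps'+O(\delta)$ of the identity. Since $\eps'$ and
$\delta$ can be taken arbitrarily small, the second statement follows.

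\smallskip\noindent{\it The weak limit.}
For almost every $x\in(0,\tau)$, Lemma \ref{energylimit} shows that
$y=\sigma_*(x)>0$ satisfies $u(y)+xy\le u(0)=0$. By convexity of $h_\be$,
$$
\vp_\be\le h_\be(t)\le C-(x-o(1))\,t\qquad\text{on }\{t\le y/\be\}.
$$
So any $L^1$ limit $\vp_0$ of the $\vp_\be$ satisfies
$\vp_0\le C+x\log|s|^2$. Letting $x\to\tau$ gives $\om_{\vp_0}\ge\tau[D]$. The
difference lies in $\al-\tau D=\al+\tau K_X$.
\end{proof}

\begin{remark}
Let $X$ be the first Hirzebruch surface, that is, the blow-up of $\PP^2$ at a
point. It has no smooth cscK metric in any class. Let $Z$ be the exceptional
curve, $\Lambda$ the pull-back of a line, and $\al=\Lambda-cZ$ with $0<c<1$.
Corollary \ref{Fanocor} applies to every smooth anticanonical curve, and
$$
(1-c^2)P(x)=(1-3x)^2-\max\{c-x,0\}^2 .
$$
If $c<1/3$, then $\tau=1/3$ and the neck has two parts, which meet at the level
$x=c$ where $Z$ is contracted. If $c>1/3$, then $\tau=(1-c)/2$ and
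$\al+\tau K_X$ is a positive multiple of the fiber class. In that case every
weak limit of $\om_\be$ on $X\setminus D$ is pulled back from the base $\PP^1$
of the ruling.
\end{remark}

\end{document}
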